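\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\e{\mathbf{e}}
\def\eps{\varepsilon}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title[Uniqueness of bowl-type solitons]{Uniqueness of bowl-type solitons without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study convex translating solutions to flows by symmetric, elliptic, $\alpha$-homogeneous speeds which do not vanish on the round cylinder. For every such speed, the bowl is the only entire convex translator in $\R^3$ if and only if $\alpha>1/2$. No concavity of the speed is assumed. In $\R^{n+1}$, for speeds which are regular at the cylinder, the leading term of the bowl at infinity determines it among convex translators when $\alpha>\frac{n-1}{n+1}$, and does not when $\alpha<\frac{n-1}{n+1}$. We settle the critical homogeneity for surfaces and for generic speeds in higher dimensions. Finally, for speeds which may vanish on the cylinder, we give a necessary and sufficient condition for the bowl to be entire.
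\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hypersurfaces which move by translation are the standard models for slowly forming singularities of curvature flows. The simplest of them is a rotationally symmetric bowl. In order to identify a given singularity model with the bowl, one needs a uniqueness theorem in which the symmetry is a conclusion. In this paper we prove such theorems for a large class of flows, and find the homogeneities at which they fail.

Consider the flow
\[
\frac{\partial \vec X}{\partial t}=-f(\kappa_1,\dots,\kappa_n)\vec N
\]
of hypersurfaces in $\R^{n+1}$, $n\ge2$, where $\vec N$ is the outward unit normal and the $\kappa_i$ are the principal curvatures. The graph of $u$ moves with velocity $e_{n+1}$ precisely when
\begin{equation}\label{eq:translator}
f(\kappa_1,\dots,\kappa_n)=\frac1{\sqrt{1+|Du|^2}}\,.
\end{equation}
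Radial solutions were constructed for the mean curvature $H$ in \cite{AW,CSS} and for powers of the Gauss curvature in \cite{Urb}. Rengaswami \cite[Theorem 1.1 and \S8]{Ren} treated all admissible speeds, in the sense defined below. He proved that there is a unique maximal radial solution $u_0\in C^2(B_{R_0})$, $0<R_0\le\infty$, with $u_0(0)=0$, and that $D^2u_0>0$. We call it the \emph{bowl}. Writing $\e\doteqdot(1,\dots,1)\in\R^{n-1}$, he also proved that if $f(0,\e)>0$, then $R_0=\infty$ and $u=u_0$ satisfies
\begin{equation}\label{eq:expansion}
u(x)=\frac{|x|^{\alpha+1}}{(\alpha+1)f(0,\e)}+o(|x|^{\alpha+1})\quad\text{as }|x|\to\infty\,.
\end{equation}

We ask two questions. Is the bowl the only entire convex solution? If not, is it at least the only one which satisfies \eqref{eq:expansion}?

For $f=H$, Wang \cite{Wang} showed that the first answer is yes when $n=2$ and no when $n\ge3$. Further characterizations of this bowl are due to Haslhofer \cite{Has}, Hershkovits \cite{Her} and Spruck and Xiao \cite{SX}. For $f=H^\alpha$ with $n=2$ and $\alpha>1/2$, Chen \cite{Chen} proved that entire convex solutions have the same blow-down as the bowl. Bourni and Langford \cite{BL} and Cogo, Lynch and Vi\v{c}\'anek Mart\'inez \cite{CLV} obtained rotational symmetry of convex, noncollapsing, uniformly two-convex solutions for classes of convex or concave speeds with $\alpha=1$.

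For general speeds, Rengaswami and Torres Santaella \cite{RT} and Torres Santaella \cite[Theorem B]{TS} proved uniqueness among solutions which agree with the bowl to higher order. When $f(0,\e)>0$, the latter result requires $u-u_0-\mathrm{const}=o(1)$ or, if $\alpha\ge1$, that this difference and its gradient be $o(|x|^{\alpha-1})$. (For $\alpha=1$ the preprint \cite{RT} also asserts uniqueness under two-sided quadratic bounds. The corresponding result announced in its successor \cite{TS} only excludes uniformly faster or slower growth.) The extension of Wang's theorem to general speeds is raised as an open problem in \cite{TS}.

We work with the class of speeds introduced in \cite{Ren}.

\begin{definition}
A positive $C^1$ function $f$ on $\Gamma_+\doteqdot\{z\in\R^n:z_i>0\}$ is \emph{admissible} if it is symmetric, is $\alpha$-homogeneous for some $\alpha>0$, and satisfies $\partial f/\partial z_i>0$ for each $i$. We extend it continuously to $\overline\Gamma_+$ and put $\varphi(s)\doteqdot f(s,\e)$. It is \emph{nondegenerate} if $\varphi(0)>0$. An \emph{entire convex translator} is a convex solution $u\in C^2(\R^n)$ of \eqref{eq:translator}.
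\end{definition}

Our main result answers the first question for surfaces, with no further hypothesis on the speed.

\begin{theorem}\label{thm:surfaces}
Let $n=2$ and let $f$ be a nondegenerate admissible speed. The bowl is, up to translation, the only entire convex translator if and only if $\alpha>1/2$. If $\alpha>1/3$, it is the only one for which
\begin{equation}\label{eq:growth}
\liminf_{R\to\infty}R^{-\alpha-1}\sup_{B_R}u<\infty\,.
\end{equation}
\end{theorem}

We turn to the second question, in all dimensions. The answer depends on the position of $\alpha$ relative to
\[
\alpha_*\doteqdot\frac{n-1}{n+1}\,.
\]
For a convex body $K$, let $\ecc(K)$ be the least $\eps\ge0$ such that $\overline B_R(a)\subset K\subset\overline B_{(1+\eps)R}(a)$ for some $a$ and $R$. We write $K_T\doteqdot\{u\le T\}$.

\begin{theorem}\label{thm:unique}
Let $f$ be a nondegenerate admissible speed with $\alpha>\alpha_*$. If $n\ge3$, assume that $Df(z)$ has a limit as $z\to(0,\e)$. Then every entire convex translator satisfying \eqref{eq:expansion} is a translate of the bowl. More generally, there is $\eps_0=\eps_0(f)>0$ such that this conclusion holds whenever the sets $K_T$ are compact and $\liminf_{T\to\infty}\ecc(K_T)<\eps_0$.
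\end{theorem}

The number $\alpha_*$ cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $f$ be a smooth nondegenerate admissible speed which extends smoothly to a neighbourhood of $(0,\e)$, with $\varphi'(0)>0$.
\begin{itemize}
\item[(i)] If $\alpha<\alpha_*$, there are smooth entire translators with $D^2u>0$ which satisfy \eqref{eq:expansion} and are not translates of the bowl.
\item[(ii)] The same is true if $\alpha=\alpha_*$, $n\ge3$ and
\[
\vartheta\doteqdot\frac14\frac{d^2}{dt^2}\Big|_{t=0}\log f(0,e^t,e^{-t},1,\dots,1)\ne0\,.
\]
\item[(iii)] If $n=2$ and $\alpha=\alpha_*=1/3$, every entire convex translator satisfying \eqref{eq:expansion} is a translate of the bowl.
\end{itemize}
\end{theorem}

For example, \eqref{eq:expansion} characterizes the bowl of $H^\alpha$ exactly when $\alpha\ge1/3$ if $n=2$, and exactly when $\alpha>\alpha_*$ if $n\ge3$. The latter statement also holds for the powers $S_k^{\alpha/k}$ of the elementary symmetric polynomials with $k\le n-2$. We do not decide the case $n\ge3$, $\alpha=\alpha_*$, $\vartheta=0$.

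Our last theorem includes degenerate speeds. It closes the gap between the sufficient conditions of \cite[Theorems 1.2--1.4]{Ren}, and confirms the suggestion in \cite[\S6]{Ren} that an integrability condition should do so.

\begin{theorem}\label{thm:criterion}
For every admissible speed, the bowl is entire if and only if $\int_0^1\varphi(s)^2s^{-2}\,ds=\infty$. Its height is unbounded if and only if $\int_0^1\varphi(s)s^{-2}\,ds=\infty$.
\end{theorem}

We prove Theorem \ref{thm:unique} in \S\ref{sec:round} by showing that a nearly round level set forces the lower ones to be rounder. Iteration over level sets goes back to Wang \cite{Wang}, and our compactness argument is modelled on the small perturbation method of Savin \cite{Sav}. The difficulty is that the rescaled equations lose ellipticity in one direction, and that no curvature estimates are available. In \S\ref{sec:surfaces} we show by barrier arguments that the level sets of an entire surface become round. This extends the slab dichotomy and blow-down theorems of \cite{Wang,Chen} to all nondegenerate speeds, and uses a theorem of Andrews on curves. The examples of \S\ref{sec:low} come from a slowly growing Jacobi field, as do those of Choi, Choi and Kim \cite{CCK} for small powers of the Gauss curvature. Those of \S\ref{sec:critical} approach the bowl logarithmically, by the mechanism of Adams and Simon \cite{AS}.

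\section{Preliminaries}

The extension of $f$ to $\overline\Gamma_+$ is $f(z)=\inf_{t>0}f(z_1+t,\dots,z_n+t)$. It is monotone, homogeneous and upper semicontinuous. It is also lower semicontinuous, since $z^k\to z$ implies $z^k\ge(1-o(1))z$. We regard $f$ as a function of a symmetric matrix as well; this preserves the classes $C^1$ and $C^\infty$ \cite{Ball}.

Until \S\ref{sec:degenerate}, $f$ is nondegenerate. After a dilation we may assume that $\varphi(0)=1$. We write $x=r\theta$, denote by $\nabla$ and $\Delta$ the operators of the unit sphere, and put
\[
U(x)\doteqdot\frac{|x|^{\alpha+1}}{\alpha+1}\,,\qquad\sigma\doteqdot\frac\alpha{n-1}\,,\qquad q_l\doteqdot\sigma l(l+n-2)\,.
\]
Note that $q_1=\alpha$, and that $q_2-\alpha-1$ has the sign of $\alpha-\alpha_*$. Radial functions are identified with their profiles.

\subsection{The rescaled equation}
For $\delta\ge0$ and $p\in\R^n$, not both zero, let $P_\delta(p)$ be the identity on $p^\perp$ and multiplication by $\delta/\sqrt{\delta^2+|p|^2}$ on $\R p$. For matrices $X\ge0$ define
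\[
F_\delta(p,X)\doteqdot(\delta^2+|p|^2)^{\frac{1-\alpha}2}f\big(P_\delta(p)XP_\delta(p)\big)\,,\qquad F_\delta[u]\doteqdot F_\delta(Du,D^2u)\,.
\]
This function is continuous, and is nondecreasing in $X$. Equation \eqref{eq:translator} reads $F_1[u]=1$. If $u$ solves it, then $R^{-\alpha-1}u(Rx)$ solves $F_\delta=1$ with $\delta=R^{-\alpha}$. In particular, this applies to
\[
V_R(x)\doteqdot R^{-\alpha-1}u_0(Rx)\,.
\]
Geometrically, $F_\delta[u]=1$ says that the graph of $u/\delta$ satisfies
\begin{equation}\label{eq:geometric}
f(\kappa)=-\delta^{-1}\langle\vec N,e_{n+1}\rangle\,.
\end{equation}
If $n=2$ and $e$ is a unit vector orthogonal to $p$, then $f(z)\ge(\max z_i)^\alpha$ gives
\begin{equation}\label{eq:planar}
F_\delta(p,X)\ge(\delta^2+|p|^2)^{\frac{1-\alpha}2}X(e,e)^\alpha\,,\quad\text{with equality if }\delta=0\,.
\end{equation}

\begin{lemma}\label{lem:comparison}
Let $u$ be a convex $C^2$ solution of $F_\delta=1$, where $\delta=R^{-\alpha}$. On any convex body, $u-V_R(\cdot-a)$ attains its maximum and minimum on the boundary. In particular,
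\begin{equation}\label{eq:ball}
u(a)\le\sup_{B_r(a)}u-V_R(r)\,.
\end{equation}
\end{lemma}

\begin{proof}
At an interior extremum the gradients agree and the Hessians are ordered. Since $D^2V_R>0$ and $f$ is strictly monotone in $\Gamma_+$, the Hessians agree. So $D^2u>0$ nearby, and there the difference solves a linear uniformly elliptic equation with bounded coefficients and no zeroth order term. By the strong maximum principle, the set of interior points at which the extremum is attained is open.
\end{proof}

\subsection{Second derivatives of the bowl}
Let $v\doteqdot du_0/dr$ and $\tau\doteqdot\log r$, and let primes in this subsection denote $d/d\tau$. Put $y\doteqdot v'/v$. The ratio of the meridional to the rotational curvature of the bowl is $s=y/(1+v^2)$. Equation \eqref{eq:translator} and its derivative are
\begin{equation}\label{eq:ode}
\varphi(s)=\frac{r^\alpha(1+v^2)^{\frac{\alpha-1}2}}{v^\alpha}\,,\qquad\frac{\varphi'(s)}{\varphi(s)}\,s'=\alpha-y\,\frac{\alpha+v^2}{1+v^2}\,,
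\end{equation}
where $\varphi'$ is the derivative of $\varphi$ in its own argument.

\begin{lemma}\label{lem:C2}
We have $y\to\alpha$ as $r\to\infty$. Hence $V_R\to U$ locally uniformly in $\R^n$, and in $C^2_{\rm loc}(\R^n\setminus\{0\})$, as $R\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:expansion} and convexity, $v/r^\alpha\to1$. By Euler's identity, $0<s\varphi'/\varphi<\alpha$. Fix $\eta>0$ and let $\tau$ be large. Wherever $y\le\alpha-\eta$, \eqref{eq:ode} gives $(\log y)'\ge(\log s)'\ge\eta/(2\alpha)$. Thus $\liminf y\ge\alpha-\eta$.

Wherever $y\ge\alpha+\eta$, it gives $s'<0$. The mean of $y$ over $[\tau-\eta,\tau]$ tends to $\alpha$, so this interval has a last point $\tau_1$ at which $y\le\alpha+\eta$. Then $s(\tau)\le s(\tau_1)$, and so $y(\tau)\le(\alpha+\eta)e^{2\alpha\eta}+o(1)$. Now let $\eta\to0$.
\end{proof}

\subsection{Flows of convex curves}
We shall use the following results of Andrews \cite{An98,An03}.

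\begin{theorem}\label{thm:andrews}
Let $\alpha>1/3$ and let $K\subset\R^2$ be compact and convex with nonempty interior. There is a unique family of convex bodies $K(t)$, $0\le t<t_K$, continuous in the Hausdorff metric and with $K(0)=K$, whose boundaries move inwards with speed $\kappa^\alpha$ for $t>0$ and shrink to a point as $t\to t_K$. Moreover, $\ecc(K(t))\to0$ as $t\to t_K$. If $\partial K$ is smooth with positive curvature, then so is the whole solution.
\end{theorem}

These flows preserve inclusions. Comparison with dilates of $K$ therefore shows that $t_K$ and $K(t)$ depend continuously on $K$.

\section{Improvement of roundness}\label{sec:round}

In this section $\alpha>0$ is arbitrary. If $n\ge3$ we assume that $Df$ has a limit at $(0,\e)$. By symmetry and Euler's identity, the limit of $\partial f/\partial z_i$ is then $\sigma$ for $i\ge2$.

Let $R_k\to\infty$, $\delta_k=R_k^{-\alpha}$ and $0<\eps_k\to0$. Let $u_k$ be entire convex solutions of $F_{\delta_k}=1$ such that the functions
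\[
h_k\doteqdot(u_k-V_{R_k})/\eps_k
\]
are uniformly bounded on $B_1$. We show that a subsequence converges to a solution of
\[
LH\doteqdot r\partial_rH+\sigma\Delta H=0\,.
\]
This is the heat equation on the sphere in the time variable $-\sigma\log r$. We often omit the index $k$.

\subsection{Barriers}

\begin{lemma}\label{lem:barrier}
Let $H$ be smooth near a compact set $D\subset B_1\setminus\{0\}$, with $LH>0$ on $D$. There are continuous functions $H_k$, converging to $H$ uniformly on $D$, such that for large $k$ the function $h_k-H_k$ has no local minimum in the interior of $D$. The same holds for local maxima if $LH<0$.
\end{lemma}

\begin{proof}
We use a bowl of slightly different size, so that $f$ need not be differentiated in its first variable. For a constant $\Lambda$ to be chosen, let
\[
\hat R=Re^{\Lambda\eps},\qquad\hat\delta=\delta e^{-\alpha\Lambda\eps},\qquad V=V_{\hat R},\qquad\psi=V+\eps H.
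\]
By Lemma \ref{lem:C2}, $R\partial_RV_R=x\cdot DV_R-(\alpha+1)V_R\to0$ on $D$. Hence $H_k\doteqdot(\psi-V_R)/\eps\to H$. Since $D^2\psi>0$, it suffices to prove that $F_\delta[\psi]>1$ on $D$. In what follows, the constants in $O(\eps)$ do not depend on $\Lambda$ once $k$ is large.

The matrix $\hat Z=P_{\hat\delta}(DV)D^2VP_{\hat\delta}(DV)$ has a radial eigenvalue $\hat z\to0$, and has the eigenvalue $\lambda=V_r/r\to r^{\alpha-1}$ on $x^\perp$. Let $Z=P_\delta(D\psi)D^2\psi P_\delta(D\psi)$ have eigenvalues $z_1\le\dots\le z_n$. The matrix $P_\delta(D\psi)-P_{\hat\delta}(DV)$ is $O(\eps)$, and as a bilinear form on $x^\perp$ it is $O(\eps^2)$. So $Z-\hat Z=O(\eps)$, and on $x^\perp$ it equals $\eps D^2H+O(\eps^2)$. Consequently $z_i=\lambda+O(\eps)$ for $i\ge2$, and the mean of these $n-1$ eigenvalues is
\[
\bar z=\lambda+\eps\Big(\frac{H_r}r+\frac{\Delta H}{(n-1)r^2}\Big)+o(\eps)\,.
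\]
We also have
\[
\log\frac{\delta^2+|D\psi|^2}{\hat\delta^2+|DV|^2}=2\eps r^{-\alpha}H_r+o(\eps)\,.
\]
Comparing the determinants of $Z$ and $\hat Z$ now gives $\log(z_1/\hat z)=2\alpha\Lambda\eps+O(\eps)$. Fix $\Lambda$ so large that $z_1/\hat z\ge\bar z/\lambda$. Then
\[
f(Z)\ge\Big(\frac{\bar z}\lambda\Big)^\alpha f\Big(\hat z,\frac{\lambda z_2}{\bar z},\dots,\frac{\lambda z_n}{\bar z}\Big)=\Big(\frac{\bar z}\lambda\Big)^\alpha f(\hat Z)\,(1+o(\eps))\,.
\]
The last step is trivial if $n=2$. If $n\ge3$, it holds because the numbers $z_i/\bar z-1$ are $O(\eps)$ and have sum zero, while the corresponding derivatives of $f$ have a common limit. Since $F_{\hat\delta}[V]=1$, we obtain
\[
\log F_\delta[\psi]\ge\eps r^{-\alpha-1}LH+o(\eps)>0\,.
\]
If $LH<0$, take $-\Lambda$ large and reverse the inequalities.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:equi}
If $x_k,x_k'\in\partial B_{1/2}$ and $|x_k-x_k'|\to0$, then $h_k(x_k)-h_k(x_k')\to0$.
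\end{lemma}

For $n=2$ we use crossing curves, in the spirit of Serrin's planar Harnack inequality \cite{Ser}. For $n\ge3$ we use a two-point maximum principle of Ishii--Lions type \cite{IL}.

\begin{proof}[Proof for $n=2$]
Use the angle $\theta$ and $t=-\sigma\log r$ as coordinates, so that $L=\sigma(\partial_\theta^2-\partial_t)$. Shift them so that a given point of $\partial B_{1/2}$ becomes $(0,0)$. Let $Q_\rho=\{|\theta|\le3\rho,\ |t|\le2\rho^2\}$. We must show that
\[
g\doteqdot\lim_{\rho\to0}\limsup_{k\to\infty}\osc_{Q_\rho}h_k
\]
vanishes. Suppose that $g>0$.

Put $\xi_\pm=\theta\mp2\sin\pi t$. On the tubes $D_\pm=\{|\xi_\pm|\le1,\ -3/2\le t\le1\}\subset Q_1$ consider
\[
b_\pm=e^{-\Lambda(t+2)}(1-\xi_\pm^2)^2-\tfrac13e^{-3\Lambda}(t+2)\,.
\]
For large $\Lambda$ we have $12\xi^2-4+\Lambda(1-\xi^2)^2-8\pi(1-\xi^2)>0$ on $[-1,1]$, and hence $Lb_\pm>0$ on $D_\pm$. Moreover $b_\pm\le1$, and $b_\pm\le0$ where $|\xi_\pm|=1$ or $t=1$. The common value $b_0=b_\pm(0,0)$ is positive.

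Let $\eta=gb_0/20$. Choose $\rho$ so that $\osc_{Q_\rho}h_k\le g+\eta$ for large $k$, and rescale the coordinates parabolically so that $\rho=1$. Let $m_k$ and $M_k$ be the minimum and maximum of $h_k$ on $Q_1$. Along a subsequence there are points $p_k,p_k'\to(0,0)$ with $h_k(p_k')-h_k(p_k)\to g$. Then $h_k(p_k)\le m_k+2\eta$ and $h_k(p_k')\ge M_k-2\eta$.

Apply Lemma \ref{lem:barrier} to $H=gb_+/4$. For large $k$, the relatively open subset $\{h_k-m_k-H_k<-\eta\}$ of $D_+$ contains $p_k$, and contains no point with $|\xi_+|=1$ or $t=1$. Its component through $p_k$ must reach $t=-3/2$, since there is no interior local minimum. So there is a path in $D_+$ from $p_k$ to $\{t=-3/2\}$ on which $h_k\le m_k+g/4$. In the same way, there is a path in $D_-$ from $p_k'$ to $\{t=-3/2\}$ on which $h_k\ge M_k-g/4$.

The two tubes are disjoint at $t=-1/2$ and at $t=-3/2$, and lie in opposite orders at these times. The paths therefore meet. Thus $M_k-m_k\le g/2$, which is a contradiction.
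\end{proof}

\begin{proof}[Proof for $n\ge3$]
By convexity, $u_k\to U$ in $C^1_{\rm loc}(B_1)$. For $z$ in a small compact interval $I$ around $z_0=U(1/2)$, write $\{u_k=z\}$ as $r=\rho(\theta,z)$. Then $\rho\to((\alpha+1)z)^{1/(\alpha+1)}$ in $C^1$, and $\osc_\theta\rho(\theta,z)\le C_1\eps$.

Regard the graph of $u_k/\delta$ as a radial graph over the cylinder $S^{n-1}\times\R$, whose last coordinate is $z/\delta$. Let $D$ be the covariant derivative of this cylinder, $\Pi$ the projection onto $TS^{n-1}$, and $j=(\rho,D\rho)$. Note that $D\rho\to0$. The symmetrized Weingarten matrix and equation \eqref{eq:geometric} have the form
\begin{equation}\label{eq:radial}
Z=A(j)-B(j)\,D^2\rho\,B(j)\,,\qquad f(Z)=\rho_z/w(j)\,.
\end{equation}
Here $A$, $B$ and $w$ are smooth and independent of $k$, and at $D\rho=0$ they equal $\Pi/\rho$, $\Pi/\rho+(\mathrm{Id}-\Pi)$ and $1$. In particular $f(\rho Z)\to1$ uniformly.

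Let $z_k=u_k(x_k)\to z_0$, and put
\[
\Phi(d,z)=\Lambda(d-Nd^2)+C_2(z-z_k)^2\,,\qquad0\le d\le d_0\doteqdot1/(4N)\,.
\]
We choose $C_2$ so that $\Phi\ge C_1$ for $z\in\partial I$, then $N\ge1$ large, and then $\Lambda\ge1$ so that $\Phi\ge C_1$ for $d=d_0$. We claim that, for each $\eta>0$ and all large $k$,
\begin{equation}\label{eq:twopoint}
\rho(\theta,z)-\rho(\theta',z)-\eps\,\Phi(|\theta-\theta'|,z)\le\eta\eps\qquad(|\theta-\theta'|\le d_0,\ z\in I)\,.
\end{equation}
Taking $z=z_k$ then gives $u_k(x_k)-u_k(x_k')=o(\eps)$, which proves the lemma.

Suppose that \eqref{eq:twopoint} fails along a subsequence. The left hand side then has an interior maximum $(\theta,\theta',z)$, with $d=|\theta-\theta'|>0$. Since $\eta\eps\le Cd\sup|\nabla\rho|$, we have $\eps/d\to0$.

Varying $\theta$ alone gives $\nabla^2\rho\le O(\eps/d)=o(1)$ at $(\theta,z)$. So there $\rho Z\ge1-o(1)$ on a subspace which tends to $TS^{n-1}$. Also $Z\ge0$ and $f(\rho Z)\to1$. A change in any one entry of $(0,\e)$ strictly changes $f$. Hence $\rho Z\to\Pi$, and so $D^2\rho\to0$ at this point.

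Let $O$ be the reflection exchanging $\theta$ and $\theta'$, and let $\nu=(\theta-\theta')/d$. The function $\tilde\rho=\rho(O\,\cdot,\cdot)$ also solves \eqref{eq:radial}; we mark its quantities with a tilde. Put $\hat\Phi=\Phi(2\langle\cdot,\nu\rangle,\cdot)$. Then $\rho-\tilde\rho-\eps\hat\Phi$ has a local maximum at $(\theta,z)$. At this point, therefore,
\[
|j-\tilde j|+|\rho_z-\tilde\rho_z|\le C\Lambda\eps\,,\qquad D^2\rho-D^2\tilde\rho\le\eps D^2\hat\Phi\,,
\]
where $C$, here and below, is independent of $N$ and $\Lambda$. It follows that $0\le\rho\tilde Z\le\Pi+o(1)$. Since $f(\rho\tilde Z)\to1$, we find that $\rho\tilde Z\to\Pi$ and $D^2\tilde\rho\to0$ as well. Thus
\[
Z-\tilde Z\ge-\eps B(j)D^2\hat\Phi\,B(j)-C\Lambda\eps\,\mathrm{Id}\,.
\]
By the mean value theorem, $f(Z)-f(\tilde Z)=\tr(a(Z-\tilde Z))$, where $a\ge0$ is bounded and $\Pi a\Pi=\sigma\rho^{1-\alpha}\Pi+o(1)$. As $D^2\hat\Phi=\nabla^2\hat\Phi+O(\delta^2)$, the second equation of \eqref{eq:radial} yields $-\Delta\hat\Phi\le C\Lambda+o(1)$. But
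\[
-\Delta\hat\Phi=\Lambda\big(2N(4-d^2)+(n-1)d(1-2Nd)\big)\ge6N\Lambda\,.
\]
This is a contradiction if $N$ is large.
\end{proof}

\begin{lemma}\label{lem:limit}
A subsequence of $h_k$ converges locally uniformly in $B_{1/2}\setminus\{0\}$ to a function $H=\sum_{l\ge0}r^{q_l}Y_l(\theta)$, where $Y_l$ is a spherical harmonic of degree $l$. For $r\le1/4$ and $j\le3$ we have $|\sum_{l\ge j}r^{q_l}Y_l|\le Cr^{q_j}$, where $C$ depends only on $n$, $\alpha$ and the bound for $h_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:equi} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $\partial B_{1/2}$ to a continuous function $g$. Let $H$ solve the heat equation $LH=0$ for $r<1/2$ with initial value $g$. It has the stated expansion and bounds.

Choose a finite sum of harmonics $\tilde g$ with $|g-\tilde g|<\eta$. The corresponding solution $\tilde H$ is smooth for $r>0$, and $|H-\tilde H|\le\eta$. The function $G=\tilde H+\eta(2-\log2r)$ satisfies $LG<0$. For large $k$ it exceeds $h_k$ on $\partial B_{1/2}$, and also on $\partial B_{r_0}$ for any sufficiently small $r_0$. By Lemma \ref{lem:barrier}, $h_k\le G+o(1)$ between these spheres. We argue similarly from below and let $\eta\to0$.
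\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop:improve}
There is $C_*=C_*(n,\alpha)$ with the following property. For each $\mu\in(0,1/4)$ there are $\eps_0,T_0>0$ such that
\[
\ecc(K_{\mu^{\alpha+1}T})\le C_*\,\mu^{q_2-\alpha-1}\ecc(K_T)
\]
whenever $u$ is an entire convex translator with compact sublevel sets, $\min u=0$, $T\ge T_0$ and $\ecc(K_T)\le\eps_0$.
\end{proposition}

\begin{proof}
Consider a sequence of counterexamples with $T\to\infty$ and $\eps=\ecc(K_T)\to0$. Translate them so that $\overline B_R\subset K_T\subset\overline B_{(1+\eps)R}$. By Lemma \ref{lem:comparison},
\begin{equation}\label{eq:trap}
T-u_0((1+\eps)R)\le u-u_0\le T-u_0(R)\quad\text{in }K_T\,.
\end{equation}
If $\eps=0$, the lower sublevel sets are balls; so $\eps>0$. Since $\min u=0$, we have $u_0(R)\le T\le u_0((1+\eps)R)$. Thus $R\to\infty$ and $T/U(R)\to1$.

The functions $u_k=R^{-\alpha-1}(u(R\,\cdot)-T+u_0(R))$ satisfy $|h_k|\le2$ on $B_1$ for large $k$. Let $H$ be given by Lemma \ref{lem:limit}, and write $Y_1=b\cdot\theta$. We have $R^{-1}K_{\mu^{\alpha+1}T}=\{u_k\le V_R(\mu_k)\}$ for some $\mu_k\to\mu$. The radial function of this set is
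\begin{equation}\label{eq:level}
\rho(\theta)=\mu_k-\eps\mu^{-\alpha}H(\mu\theta)+o(\eps)\,.
\end{equation}
As $q_1=\alpha$, the distance $|\rho(\theta)\theta+\eps b|$ differs from a constant $\mu+o(1)$ by at most $C\eps\mu^{q_2-\alpha}+o(\eps)$. This is a contradiction if $C_*>2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Condition \eqref{eq:expansion} implies that $K_T$ is compact and $\ecc(K_T)\to0$, so it suffices to prove the second statement. Assume that $\min u=0$. Since $q_2>\alpha+1$, we can fix $\mu$ with $C_*\mu^{q_2-\alpha-1}\le1/2$. Take $\eps_0$ and $T_0$ from Proposition \ref{prop:improve}.

Let $T_1\ge T_0$. Iterating the proposition downwards from arbitrarily high levels, we find levels $T\in[T_1,\mu^{-\alpha-1}T_1]$ with $\ecc(K_T)$ arbitrarily small. By continuity, $K_T$ is a ball for some $T\ge T_1$. By \eqref{eq:trap}, $u=u_0(\cdot-a)$ on $K_T$, where $a$ is the unique minimum point of $u$. Since $T_1$ is arbitrary, the theorem follows.
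\end{proof}

\section{Entire translating surfaces}\label{sec:surfaces}

In this section $n=2$ and $f$ is any nondegenerate admissible speed.

\subsection{Thin level sets}
The next lemma is our form of Wang's principle that a solution with one thin level set lies over a strip.

\begin{lemma}\label{lem:slab}
Let $\alpha>1/2$. There is $T_1=T_1(f)>0$ such that, for $0<\delta\le1$, no entire convex solution of $F_\delta=1$ satisfies both $u\le0$ on $B_1$ and $u(0,\pm6)\ge T_1$.
\end{lemma}

\begin{proof}
Suppose that $u$ is such a solution. By convexity, all chords of $K_z$ parallel to the $x_2$-axis are bounded. Write them as $-g_-(x_1,z)\le x_2\le g_+(x_1,z)$. The functions $g_\pm$ are concave in $(x_1,z)$, and are $C^2$ wherever the chord contains a point with $u<z$. Put $g=g_++g_-$ and $d(z)=g(0,z)$. Then $d(T_1)\le12$, and $d(z)\to\infty$ as $z\to\infty$ because $u$ is entire. We shall find $\beta>0$ and $C$, depending only on $f$, such that for large $T$
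\begin{equation}\label{eq:slow}
d(T)\le13\quad\Longrightarrow\quad d(2T)\le d(T)+CT^{-\beta}\,.
\end{equation}
If $T_1$ is large, summation gives $d(2^jT_1)\le13$ for all $j$, which is a contradiction.

Note first that $g_\pm(x_1,z)\ge0$ for $|x_1|\le1$ and $z>0$. By concavity,
\begin{equation}\label{eq:tilt}
|\partial_1g_\pm(0,z)|\le d(z)\,.
\end{equation}

\emph{Step 1: the level sets are long.} Suppose that $z>0$ and $d(z)\le13$. Let $\ell\ge1$ be the smaller of $\sup_{K_z}x_1$ and $\sup_{K_z}(-x_1)$. We claim that $\ell\ge cz$. We may assume that $\ell=\sup_{K_z}x_1<\infty$.

Put $b=\partial_1g(0,z)$ and $\xi=x_2-\partial_1g_+(0,z)x_1$. Since $g(\cdot,z)$ is concave and nonnegative on $(-\ell,\ell)$, we have $|b|\ell\le13$. Also $|\xi|\le13+|bx_1|$ on $K_z$. Let
\[
w=x_1+\tfrac1{26}\sqrt{1+\xi^2}\,,\qquad\psi=\frac z{9\ell}\big(w+\log(1+w)\big)\,.
\]
On $K_z\cap\{w>-1\}$ we find that $x_1>-4$, $|\xi|\le65$ and $w\le4\ell$. So this set is bounded, and $\psi<z$ on it. The function $u-\psi$ is negative at the origin, is positive where $u=z$, and tends to $+\infty$ as $w\to-1$. It therefore has an interior minimum.

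At that point $Du=\lambda Dw$ with $\lambda\ge z/(9\ell)$, and $D^2u(e,e)\ge\lambda D^2w(e,e)$ for a unit vector $e\perp Dw$. By \eqref{eq:tilt} and the identity $\det(Dw,D\xi)=1$, we have $c\le|Dw|\le C$ and $D^2w(e,e)\ge c$. If $\lambda\ge1$, then \eqref{eq:planar} gives $1\ge c\lambda$. So $\lambda\le C$ in any case, which proves the claim.

\emph{Step 2: long level sets widen slowly.} Suppose that $d(T)\le13$. By Step 1 with $z=T/2$, the function $g$ is defined for $|x_1|\le2cT$ and $T/2\le z\le4T$, with a new constant $c$. By concavity, $0\le g\le2d(4T)\le8d(T)$ there. Hence $|Dg|\le C/T$ on $Q=[-cT,cT]\times[T,2T]$.

On $Q$ we have $0\le\partial_zg_\pm\le\partial_zg$. The two differences $\partial_1g_\pm(x_1,z)-\partial_1g_\pm(0,z)$ have the same sign, and their sum is $O(1/T)$. With \eqref{eq:tilt}, this shows that $|Dg_\pm|\le C$. The principal curvatures of the graphs $\{(x_1,\pm g_\pm,z/\delta)\}$ are at most
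\[
-(\partial_1^2+\delta^2\partial_z^2)g_\pm\le-\tr D^2g\,.
\]
Thus \eqref{eq:geometric} gives $\partial_zg\le C(-\tr D^2g)^\alpha$. As $\partial_zg$ is bounded, we may replace the exponent by $a=\min\{\alpha,1\}$.

Let $0<\lambda\le c$. By the divergence theorem, the mean of $-\tr D^2g$ over $[-\lambda T,\lambda T]\times[T,2T]$ is at most $C/(\lambda T^2)$. On this rectangle $|g(x_1,z)-d(z)|\le C\lambda$. By Jensen's inequality,
\[
d(2T)-d(T)\le C\lambda+CT(\lambda T^2)^{-a}\,.
\]
Taking $\lambda=T^{-\beta}$ with $\beta=(2a-1)/(a+1)>0$ proves \eqref{eq:slow}.
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $u$ be an entire convex translator. Assume that $\alpha>1/2$ or that \eqref{eq:growth} holds. Then there are $T_k=R_k^{\alpha+1}\to\infty$ such that $K_{T_k}$ contains a disc of radius $cR_k$ and is contained in $B_{CR_k}$.
\end{proposition}

\begin{proof}
Assume that $u(0)=0$, and let $K_T'=K_T\cap\overline B_T$. We first show that $K'_{T_k}$ contains a disc of radius $cR_k$ for some sequence $T_k\to\infty$. This is immediate from \eqref{eq:growth}, so suppose that $\alpha>1/2$.

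Let $\overline B_r(a)$ be a largest disc in $K_T'$. For large $T$ we have $r\ge1$, and we may assume that $6r\le T$. By Blaschke's inequality, the width of a planar convex body is at most three times its inradius. So, after a rotation, $K_T'$ has width at most $3r$ in the direction $e_2$. By convexity $K'_{2T}\subset2K_T'$, and hence $u(a\pm6re_2)>2T$. Applying Lemma \ref{lem:slab} to $r^{-\alpha-1}(u(a+rx)-T)$ gives $r^{\alpha+1}\ge T/T_1$, as required.

It remains to bound $R_k^{-1}\operatorname{diam}K'_{T_k}$; since $R_k=o(T_k)$, this will also show that $K'_{T_k}=K_{T_k}$. Suppose that it tends to infinity along a subsequence. Then $K'_{T_k}$ contains a rectangle of width $cR_k$ and length $L_kR_k$, where $L_k\to\infty$. On this rectangle $-|Du(0)|T_k\le u\le T_k$. After rigid motions and rescaling by $R_k$, we obtain solutions $u_k$ of $F_{\delta_k}=1$, with $\delta_k\to0$, which subconverge to a bounded convex function $\bar u$ on an infinite strip. Such a function depends only on the transverse coordinate $x_2$. By \eqref{eq:ball} it is not constant.

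Choose a point, say $x_2=0$, at which $\bar u$ is twice differentiable and $p=\bar u'(0)\ne0$. Let $\psi=px_2+Mx_2^2+\eta x_1^2$, with $M$ large and $\eta>0$. Then $\bar u-\psi$ has a strict local maximum at the origin, so $u_k-\psi$ has local maxima at points which tend to the origin. At these points
\[
1\le F_{\delta_k}[\psi]\to|p|^{1-\alpha}(2\eta)^\alpha\,.
\]
This is false for small $\eta$.
\end{proof}

\subsection{The blow-down}

\begin{proposition}\label{prop:blowdown}
If $\alpha>1/3$ and the conclusion of Proposition \ref{prop:bounded} holds, then $\liminf_{T\to\infty}\ecc(K_T)=0$.
\end{proposition}

\begin{proof}
The sublevel sets are compact, so we may assume that $\min u=u(0)=0$. Let $u_k=u(R_k\,\cdot)/T_k$. Along a subsequence, $\{u_k\le1\}$ converges to a convex body $K$ with nonempty interior.

Choose smooth bodies $K^\pm$ of positive curvature with $K^-\subset\operatorname{int}K$ and $K\subset\operatorname{int}K^+$. For either of them let $w$ be the arrival time, so that $w=t$ on $\partial K^\pm(t)$. Away from the final point, $w$ is smooth with $Dw\ne0$, and its level curves satisfy $|Dw|\kappa^\alpha=1$. Hence, for $\psi=-G(w)$ with $G'>0$ and a unit vector $e\perp Dw$,
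\begin{equation}\label{eq:arrival}
|D\psi|^{1-\alpha}D^2\psi(e,e)^\alpha=G'(w)\,.
\end{equation}

Consider $K^+$ first. Let $t_1<t_{K^+}$ and $G(t)=(1+\eta)t+\eta/(t_1-t)$. We claim that $u_k+G(w)\ge1$ on $\{0\le w<t_1\}$ for large $k$. Otherwise the minimum is attained at an interior point of the fixed compact set $\{G(w)\le1\}$. There, \eqref{eq:planar} and \eqref{eq:arrival} give $1\ge1+\eta-o(1)$, which is false. Since $\eta$ is arbitrary, for large $k$ we have
\begin{equation}\label{eq:outer}
\{u_k\le1-s\}\subset K^+(t)\quad\text{if }t<\min\{s,t_{K^+}\}\,.
\end{equation}

For $K^-$, let $t_1<\min\{1,t_{K^-}\}$ and $G(t)=(1-\eta)t-\eta/(t_1-t)$. We claim that $u_k+G(w)\le1$ on $\{0\le w<t_1\}$ for large $k$. Otherwise the maximum is attained at a point $x$ with $G(w)>0$ and $u_k\ge1-t_1$. By convexity, $|Du_k(x)|\ge c>0$. The point $x$ maximizes $u_k$ over the convex body $\{w\ge w(x)\}$, so $Du_k=-G'(w)Dw$ points outwards. Thus $G'(w)\ge c>0$. Since $0\le D^2u_k\le D^2\psi\le C$ at $x$, the equality case of \eqref{eq:planar} and \eqref{eq:arrival} give $1\le1-\eta+o(1)$, which is false. So for large $k$ we have
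\begin{equation}\label{eq:inner}
K^-(t)\subset\{u_k\le1-s\}\quad\text{if }s<t<\min\{1,t_{K^-}\}\,.
\end{equation}

Now let $K^\pm\to K$. If $t_K<s<1$, then \eqref{eq:outer} contradicts the inclusion $(1-s)\{u_k\le1\}\subset\{u_k\le1-s\}$. If $t_K>1$, then \eqref{eq:inner} shows that $u_k\to0$ uniformly on a fixed disc, contrary to \eqref{eq:ball}. Hence $t_K=1$, and $\{u_k\le1-t\}\to K(t)$ for $0<t<1$. It follows that $\ecc(K_{(1-t)T_k})\to\ecc(K(t))$. By Theorem \ref{thm:andrews}, this limit tends to zero as $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Both uniqueness statements follow from Propositions \ref{prop:bounded} and \ref{prop:blowdown} and Theorem \ref{thm:unique}, since $\alpha_*=1/3$. If $\alpha\le1/2$, the right hand side of
\[
\psi''=(1+\psi'^2)^{\frac32-\frac1{2\alpha}}
\]
grows at most linearly in $\psi'$, so its solutions exist on all of $\R$. The cylinder $u(x)=\psi(x_1)$ over this well-known curve is an entire convex translator.
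\end{proof}

\section{Low homogeneities}\label{sec:low}

In this section and the next, $f$ is as in Theorem \ref{thm:sharp}. By averaging, we may take its extension to be symmetric in $z_2,\dots,z_n$. Primes on radial functions denote $d/d\tau$, and $\omega\doteqdot1/v$, so that $\omega e^{\alpha\tau}\to1$. We write $g=\cO(h)$ if $g$ and each of its derivatives are $O(h)$ as $\tau\to\infty$.

\begin{lemma}\label{lem:ode}
Suppose that $0<a\to0$ and $b\to1$ as $\tau\to\infty$, and that $ag'+bg=O(e^{\gamma\tau})$ for some $\gamma\in\R$. Then $g=O(e^{\gamma\tau})$.
\end{lemma}

\begin{proof}
For large $\tau$ and $M$, the functions $\pm Me^{\gamma\tau}$ are a supersolution and a subsolution.
\end{proof}

With $\xi=(1+v^2)^{-1}$ we have $s=y\xi$ and $\xi'=-2y\xi(1-\xi)$. So \eqref{eq:ode} takes the form
\[
\varphi'(0)\,\xi y'+(y-\alpha)=\xi B(y,\xi)\,,
\]
where $B$ is smooth near $(\alpha,0)$. Applying Lemma \ref{lem:ode} to this equation, and then to its successive derivatives, gives $y-\alpha=\cO(\omega^2)$.

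\subsection{Perturbations of the bowl}
Fix a smooth radial function $\chi\ge0$, supported in $B_1$, with $\chi(0)>0$. For a function $W$ on $\R^n$ consider the hypersurface
\[
x\mapsto\big((1+W)x,\ u_0(x)-\chi W\big)\,,
\]
and put $\cM(W)\doteqdot\log\langle-\vec N,e_{n+1}\rangle-\log f(\kappa)$. All norms will refer to a rotationally symmetric metric on $\R^n$ which equals $d\tau^2+d\theta^2$ for $r\ge1$.

\begin{lemma}\label{lem:graph}
If $\|W\|_{C^2}$ is small, this hypersurface is the graph of an entire function $u$ with $D^2u>0$. If $W\to0$ at infinity, then $u$ satisfies \eqref{eq:expansion}. If $W$ is even and not radial, then $u$ is not a translate of the bowl.
\end{lemma}

\begin{proof}
The map $\Theta(x)=(1+W)x$ satisfies $|D\Theta-\mathrm{Id}|+(1+r)|D^2\Theta|\le C\|W\|_{C^2}$, so it is a diffeomorphism. We have $u\circ\Theta=u_0-\chi W$. By Lemma \ref{lem:C2}, $D^2u_0\ge c(1+r)^{\alpha-1}$ and $|Du_0|\le C(1+r)^\alpha$. The first two claims follow. If $W$ is even, so is $u$. If $u$ is also a translate of the bowl, it is therefore radial. The equation $u((1+W)x)+\chi W=u_0(x)$ then determines $W$ as a function of $r$.
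\end{proof}

Solutions of $\cM(W)=0$ are smooth by elliptic regularity. So it suffices to find one with the properties listed in the lemma.

For $r\ge1$ the hypersurface is the radial graph $\rho=r(1+W)$ at height $z=u_0(r)$, and
\[
\rho_z=\omega(1+W+W_\tau)\,,\qquad r\rho_{zz}=\omega^2\big(W_{\tau\tau}+W_\tau-y(1+W+W_\tau)\big)\,.
\]
The Weingarten matrix, multiplied by $r$, is a smooth function of $\rho/r$, $\nabla\rho/r$, $\nabla^2\rho/r$, $\rho_z$, $\nabla\rho_z$ and $r\rho_{zz}$. Using the homogeneity of $f$ and subtracting $\cM(0)=0$, we obtain
\[
\cM(W)=\Psi(\omega,y,JW)\,,\qquad JW\doteqdot(W,\nabla W,\nabla^2W,W_\tau,\omega\nabla W_\tau,\omega^2W_{\tau\tau})\,,
\]
where $\Psi$ is smooth for small $JW$, up to and including $(\omega,y)=(0,\alpha)$. At $(0,\alpha)$, with the last two entries of $JW$ set to zero, $\Psi$ equals
\begin{equation}\label{eq:Psi0}
\Psi_0(W)=\log\frac{1+W+W_\tau}{\sqrt{1+|\nabla W|^2/(1+W)^2}}-\log f(0,\lambda)\,.
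\end{equation}
Here $\lambda$ denotes the principal curvatures of the radial graph of $1+W$ over $S^{n-1}$.

The linearization $P$ of $\cM$ at $0$ is elliptic and commutes with $O(n)$. For $\tau\ge0$ it therefore has the form
\begin{gather*}
PW=p_2\omega^2W_{\tau\tau}+p_1W_\tau+p_3\Delta W+p_0W\,,\\
(p_0,p_1,p_2,p_3)=(\alpha+1,\,1,\,\varphi'(0),\,\sigma)+\cO(\omega)\,.
\end{gather*}

Fix an integer $k>n/2+1$. Let $\cY=H^k$, and let $\cX$ be the Hilbert space with norm given by $\|W\|^2_{H^{k+2}(B_2)}+\|JW\|^2_{H^k(\tau\ge0)}$. Test functions are dense in both spaces. The norm of $\cX$ controls the $C^2$ norm, and elements of $\cX$ vanish at infinity. When $\tau$ appears in a weight, we replace it in $B_2$ by a smooth radial extension with values in $[0,1)$. For $\eta\ge0$ put $\cX_\eta=e^{-\eta\tau}\cX$ and $\cY_\eta=e^{-\eta\tau}\cY$. Since $H^k$ is an algebra, $\cM:\cX_\eta\to\cY_\eta$ is smooth near $0$.

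\subsection{The linearized equation}
Vertical translation gives the positive solution $W_0=1/(rv+\chi)$ of $PW_0=0$. Thus $\psi\mapsto W_0^{-1}P(W_0\psi)$ has no zeroth order term, and the Dirichlet problem for $P$ is uniquely solvable on balls. For a harmonic $Y_l$ of degree $l$ and $\tau\ge0$, the equation $P(W_0\psi(r)Y_l)=0$ reads
\begin{equation}\label{eq:mode}
a\psi''+b\psi'=q_l(1+\cO(\omega))\psi\,,\qquad a=p_2\omega^2,\quad b=1+\cO(\omega)\,.
\end{equation}
If $l\ge1$, solutions have no positive local maximum and no negative local minimum in $r>0$. The solution $\zeta_l$ which is regular at the origin vanishes there, so we may take it to be positive and strictly increasing.

The function $g=\zeta_2'/\zeta_2\ge0$ satisfies $ag'+bg=q_2+\cO(\omega)-ag^2$. It is bounded, since large constants are supersolutions. Lemma \ref{lem:ode}, applied repeatedly, then gives $g-q_2=\cO(\omega)$. Put $Y=\theta_n^2-1/n$. For a suitable multiple $Z$ of $W_0\zeta_2$ we have shown that
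\begin{equation}\label{eq:jacobi}
P(ZY)=0\,,\qquad Z=e^{(q_2-\alpha-1)\tau}(1+\cO(\omega))\,.
\end{equation}

\begin{lemma}\label{lem:onto}
Let $0\le\eta<\alpha+1$. Restrict $\cX_\eta$ and $\cY_\eta$ to functions which have no component of any degree $l$ with $q_l=\alpha+1-\eta$. Then $P:\cX_\eta\to\cY_\eta$ is onto.
\end{lemma}

\begin{proof}
\emph{The range is closed.} Up to terms of the form $\cO(\omega)JW$, the operator $e^{\eta\tau}Pe^{-\eta\tau}$ equals
\[
P_0=a\partial_\tau^2+\partial_\tau+\mathcal K\,,\qquad\mathcal K=\sigma\Delta+\gamma\,,\quad\gamma=\alpha+1-\eta\,.
\]
On the permitted degrees, $\mathcal K:H^2(S^{n-1})\to L^2(S^{n-1})$ is invertible. For test functions supported in $\{\tau>\tau_0\}$, integration by parts gives
\begin{align*}
\int(P_0W)^2={}&\int\big(a^2W_{\tau\tau}^2+W_\tau^2+(\mathcal KW)^2+2\sigma a|\nabla W_\tau|^2\big)\\
&-\int\big((a'+2\gamma a)W_\tau^2+2a'W_\tau\,\mathcal KW\big)\,.
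\end{align*}
If $\tau_0$ is large, the last integral and the $\cO(\omega)$ terms can be absorbed. So $\|JW\|_{L^2}\le C\|e^{\eta\tau}Pe^{-\eta\tau}W\|_{L^2}$. Rotations commute with the operator, and its commutators with $\partial_\tau$ are bounded combinations of the entries of $JW$. By induction, the same estimate holds in $H^k$. A cutoff and the interior elliptic estimate now give
\[
\|W\|_{\cX_\eta}\le C\big(\|PW\|_{\cY_\eta}+\|W\|_{L^2(B_R)}\big)
\]
for some $R$ and all $W$. The last term is compact, so the range is closed.

\emph{The range is dense.} Let $g(r)Y_l$ be a test function supported in $B_{r_0}$. Solving a Dirichlet problem and continuing by the ODE, we find $\psi$ with $P(W_0\psi Y_l)=gY_l$ on $\R^n$. We claim that $\psi$ can be chosen bounded.

If $l=0$, then $\psi'$ decays exponentially by Lemma \ref{lem:ode}. If $l\ge1$, choose $t_R$ so that $\psi-t_R\zeta_l$ vanishes at $r=R$. On $[r_0,R]$ the modulus of this function is largest at $r_0$. If $t_R$ were unbounded as $R\to\infty$, we would get $\zeta_l\le\zeta_l(r_0)$ on $[r_0,\infty)$, which is false. So a subsequential limit gives a bounded solution.

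By \eqref{eq:mode} and Lemma \ref{lem:ode}, a bounded solution is $\cO(1)$. Hence $W_0\psi Y_l=\cO(e^{-(\alpha+1)\tau})$, and this function belongs to $\cX_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Here $q_2<\alpha+1$. Choose $0<\eta<\alpha+1-q_2$ so that $\alpha+1-\eta$ is none of the $q_l$, and restrict to even functions. By Lemma \ref{lem:onto} and \eqref{eq:jacobi}, the operator $P:\cX_\eta\to\cY_\eta$ is onto and has $ZY$ in its kernel. The implicit function theorem gives solutions $W_t=tZY+o(t)$ of $\cM(W)=0$ in $\cX_\eta$. Lemma \ref{lem:graph} applies to them for small $t\ne0$.
\end{proof}

\section{The critical homogeneity}\label{sec:critical}

Now let $\alpha=\alpha_*$. Then $q_2=\alpha+1$, $\sigma=1/(n+1)$ and $Z=1+\cO(\omega)$. The Jacobi field $ZY$ neither grows nor decays, and the nonlinear terms decide the question.

\subsection{The case $n\ge3$}
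We restrict to functions which are invariant under $O(n-1)\times O(1)$. Among these, the kernel of $\mathcal K=\sigma\Delta+\alpha+1$ is spanned by $Y$. We split each function as $g=g^\parallel(r)Y+g^\perp$, orthogonally on every sphere. Write
\[
\Psi_0(tY)=t^2\mathcal Q+O(t^3)\,,\qquad c_*\doteqdot\mathcal Q^\parallel\,.
\]

\begin{lemma}
If $\vartheta\ne0$, then $c_*\ne0$.
\end{lemma}

\begin{proof}
Let $^\circ$ denote the trace-free part. By symmetry and homogeneity,
\[
\log f(0,\lambda)=\frac1{n+1}\sum_i\log\lambda_i+\vartheta\,|(\log\lambda)^\circ|^2+O(|\lambda-\e|^3)\,.
\]
If $W_\tau=0$, the first term in \eqref{eq:Psi0} is the logarithm of the support function. On a centred ellipsoid with the volume of the unit ball, the support function equals $(\prod\lambda_i)^{1/(n+1)}$. Take such ellipsoids with radial functions $1+tY+t^2W_2+O(t^3)$. Comparing the terms of order $t^2$ gives $\mathcal KW_2+\mathcal Q=-\vartheta|(\nabla^2Y)^\circ|^2$. Therefore
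\[
c_*\int Y^2=-4\vartheta\,\frac{n-2}{n-1}\int(1-\theta_n^2)^2\,Y\,.
\]
The last integral is negative, because $\int Y=0$ and $(1-\theta_n^2)^2$ is a strictly decreasing function of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
For a radial function $A$, \eqref{eq:jacobi} gives
\begin{equation}\label{eq:amplitude}
P(AZY)=\big(A'+\cO(\omega)A'+\cO(\omega)A''\big)Y\qquad(\tau\ge0)\,.
\end{equation}
We look for a solution close to $AZY$, where $A'+c_*A^2=0$.

\emph{The linear part.} Let $\chi_1(\tau)\ge0$ be smooth, equal to $0$ for $\tau\le1$ and equal to $1$ for $\tau\ge2$. For $V\in\cX$ put
\[
I=\int_{-\infty}^\tau\chi_1V^\parallel\,,\qquad\tilde PV\doteqdot P(V+IZY)\,.
\]
By \eqref{eq:amplitude}, $\tilde P:\cX\to\cY$ is bounded. At infinity it has the same form as $P$, except that the projection onto $Y$ is added to $\mathcal K$. This sum is invertible, so the proof of Lemma \ref{lem:onto} shows that $\tilde P$ has closed range.

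On the $\perp$ part, $\tilde P=P$ is onto. For a test function $g(r)Y$, the same proof gives $\hat W=\cO(e^{-(\alpha+1)\tau})$ with $P(\hat WY)=gY$. Solve $I'+\chi_1ZI=\chi_1\hat W$ with $I=0$ for $\tau\le1$. Then $I=\cO(e^{-\tau/2})$, and $V=(\hat W-IZ)Y\in\cX$ satisfies $\tilde PV=gY$. Hence $\tilde P$ is onto.

Let $T$ be large and $m=T+\tau$. Using the norm of $\cX$ or of $\cY$ as appropriate, define
\[
\|g\|_T\doteqdot T^{1/2}\|mg^\perp\|+\|m^2g^\parallel Y\|\,.
\]
The operator $\tilde P$ preserves the splitting, and conjugation by $m$ or $m^2$ changes it by $O(1/T)$ in operator norm. So it has a right inverse $G$ which is bounded in these norms, uniformly for large $T$.

\emph{The nonlinear part.} Let $\|V\|_T\le M$, where $M\ge1$ and $T\ge M^2$. Put
\[
\xi=m^{-2}\int_{-\infty}^\tau m^2\chi_1V^\parallel\,,\qquad A=\frac1{c_*m}+\xi\,,\qquad W=AZY+V\,.
\]
The inequalities of Cauchy--Schwarz and Hardy, and the equation $\xi'+2\xi/m=\chi_1V^\parallel$, give
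\begin{equation}\label{eq:hardy}
\|m^{3/2}\xi\|_{C^{k+1}}+\|m\xi\|_{H^{k+1}}+\|m^2\xi'\|_{H^{k+1}}\le C\|V\|_T\,.
\end{equation}
For $\tau\ge1$ we have $JW=A\,(JY+\cO(\omega))+S$, where $S$ is the sum of $JV$ and bounded multiples of $A'$ and $A''$. We also have
\[
E\doteqdot(A-I)'=-\frac1{c_*m^2}-\frac{2\xi}m=-c_*A^2+c_*\xi^2\,.
\]
Since $\|1/m\|_{H^k}\le CT^{-1/2}$, estimate \eqref{eq:hardy} implies
\begin{equation}\label{eq:sizes}
\|mA\|_{C^k}+\|m^2E\|_{C^{k+1}}\le C\,,\qquad\|mS\|_{H^k}\le CMT^{-1/2}\,.
\end{equation}

Write $\cM(W)=\tilde PV+\mathcal E(V)$, so that $\mathcal E(V)=P((A-I)ZY)+(\cM(W)-PW)$. We expand by \eqref{eq:amplitude} and Taylor's theorem. The terms $\pm c_*A^2Y$ cancel, and for $\tau\ge1$ we obtain
\[
\mathcal E(V)=A^2\mathcal Q^\perp+c_*\xi^2Y+\big[\omega E,\ \omega E',\ \omega A^2,\ AS,\ S^2,\ A^3\big]\,.
\]
The bracket denotes a combination of its entries, whose coefficients are smooth functions of $(\tau,\theta,A,S)$ with bounded derivatives. On the compact region $\tau\le2$, the term $\mathcal E(V)$ is $O(T^{-2})$ in $H^k$, and is estimated in the same way as the terms containing $\omega$.

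By \eqref{eq:sizes}, $\|A^2\mathcal Q^\perp\|_T\le CT^{1/2}\|1/m\|_{H^k}\le C$. For the other terms we use $\|g\|_T\le C\|m^2g\|_{H^k}$. Those containing $\omega$ contribute at most $C$. By \eqref{eq:hardy} and \eqref{eq:sizes}, the terms $\xi^2$, $AS$, $S^2$ and $A^3$ contribute at most $CM^2T^{-1/2}$. Thus
\[
\|\mathcal E(V)\|_T\le C+CM^2T^{-1/2}\,.
\]
If $V$ changes by an element of norm $D$, then by \eqref{eq:hardy} each of $mA$, $m^2E$ and $mS$ changes by at most $CDT^{-1/2}$ in the norms of \eqref{eq:sizes}. The same estimates therefore show that $\mathcal E$ has Lipschitz constant at most $C(M)T^{-1/2}$.

Fix $M$ large and then $T$ large. The map $V\mapsto-G\mathcal E(V)$ is then a contraction of the ball $\|V\|_T\le M$. Its fixed point gives an even solution of $\cM(W)=0$ with $\|W\|_{C^2}=O(1/T)$ and $W\to0$ at infinity. It is not radial, since $mW^\parallel\to1/c_*$. Now apply Lemma \ref{lem:graph}.
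\end{proof}

\subsection{The case $n=2$}
Here $\alpha=1/3$, $q_2=4/3$ and $q_3=3$. The limiting operator $F_0(p,X)^3=X(p^\perp,p^\perp)$, in which $p^\perp$ is the rotation of $p$ by a right angle, is invariant under $SL(2,\R)$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
For $z_1\le z_2$ we have $z_2\le f(z)^3\le z_2+Cz_1$. For the matrix $P_\delta XP_\delta$, both $z_1$ and $z_1+z_2-X(e,e)$ are at most $\delta^2\tr X/(\delta^2+|p|^2)$. Hence
\begin{equation}\label{eq:affine}
F_0^3\le F_\delta^3\le F_0^3+C\delta^2\tr X\,.
\end{equation}
Let $A\in SL(2,\R)$ be close to the identity and let $\delta$ be small. Consider
\[
\psi_-=(1+\delta)U(Ax)\,,\qquad\psi_+=\tfrac34(1-C_1\delta)\big(|Ax|^2+\delta^3\big)^{2/3}\,.
\]
We have $F_\delta[\psi_-]>1$ for $x\ne0$, and at the origin $\psi_-$ cannot touch a $C^2$ function from below. We also have $F_0[\psi_+]\le1-C_1\delta$ and $0\le D^2\psi_+\le C/\delta$, so that $F_\delta[\psi_+]<1$ if $C_1$ is large. On bounded sets, both functions differ from $U(Ax)$ by $O(\delta)$.

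Let $u$ satisfy \eqref{eq:expansion}, with $\min u=0$. We claim that there are constants $\mu\in(0,1/4)$, $\eps_1>0$ and $C$ with the following property. If $|A-\mathrm{Id}|\le\eps_1$ and $\max\{\ecc(AK_T),T^{-1/4}\}\le\eps\le\eps_1$, then some $A'\in SL(2,\R)$ satisfies
\begin{equation}\label{eq:ellipse}
|A'-A|\le C\eps\,,\qquad\ecc(A'K_{\mu^{4/3}T})\le\eps/2\,.
\end{equation}

To see this, consider a sequence with $A\to\mathrm{Id}$ and $\eps\to0$. Translate so that $\overline B_R\subset AK_T\subset\overline B_{(1+\eps)R}$, and rescale $u$ by $R$ to obtain $u_k$. Here $R$ is comparable to $T^{3/4}$, so $\delta\le C\eps$. After adding constants to $u_k$, comparison with $\psi_\pm$ shows that the functions $h_k=(u_k\circ A^{-1}-U)/\eps$ are bounded on $B_1$, by a constant which does not depend on the sequence. By \eqref{eq:affine} and the invariance of $F_0$,
\[
F_\delta[(U+\eps H)\circ A]\circ A^{-1}=1+\eps r^{-4/3}LH+o(\eps)
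\]
for smooth $H$, away from the origin. So the conclusion of Lemma \ref{lem:barrier} holds, with $H_k=H$. For $n=2$, the proofs of Lemmas \ref{lem:equi} and \ref{lem:limit} use only this conclusion and boundedness. We therefore obtain \eqref{eq:level} for the set $R^{-1}AK_{\mu^{4/3}T}$.

As before, a translation removes the term of degree one. Write $Y_2=\langle S\theta,\theta\rangle$ with $S$ symmetric and trace-free. Replacing $A$ by $A'=e^{\eps S}A$ removes the term of degree two. Thus $\ecc(A'K_{\mu^{4/3}T})\le C\mu^{5/3}\eps+o(\eps)$, which proves the claim for small $\mu$.

Fix a large $T$. Apply \eqref{eq:ellipse} at the levels $T_j=\mu^{-4(N-j)/3}T$, $0\le j<N$, starting from $A=\mathrm{Id}$ and using
\[
\eps^{(0)}=\max\{\ecc(K_{T_0}),T_0^{-1/4}\}\,,\qquad\eps^{(j+1)}=\max\{\eps^{(j)}/2,T_{j+1}^{-1/4}\}\,.
\]
We have $\sum_j\eps^{(j)}\le2\eps^{(0)}+CT^{-1/4}$, and $\eps^{(0)}\to0$ as $N\to\infty$. So the hypotheses persist throughout the iteration, and in the limit we obtain
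\[
\ecc(K_T)\le CT^{-1/4}\,.
\]
Finally, apply Proposition \ref{prop:improve} with a new $\mu$, so small that $C_*\mu^{1/3}<1$. Since $q_2=\alpha+1$, for all large $T$ we get
\[
\ecc(K_T)\le C_*^N\ecc(K_{\mu^{-4N/3}T})\le C(C_*\mu^{1/3})^N\to0\quad\text{as }N\to\infty\,.
\]
So these sublevel sets are balls, and $u$ is a translate of the bowl by \eqref{eq:trap}.
\end{proof}

\section{Degenerate speeds}\label{sec:degenerate}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $\varphi(0)>0$, both integrals diverge, and the bowl is entire and unbounded. So assume that $\varphi(0)=0$, and let $S=\varphi^{-1}$. By Tonelli's theorem,
\begin{equation}\label{eq:tonelli}
\int_0^1\frac{\varphi(s)^j}{s^2}\,ds=j\int_0^{\varphi(1)}\zeta^{j-1}\Big(\frac1{S(\zeta)}-1\Big)\,d\zeta\qquad(j=1,2)\,.
\end{equation}

We parametrize the bowl by the decreasing function $\zeta=(1+v^2)^{-1/2}$. Its meridional curvature is $\frac d{dr}\sqrt{1-\zeta^2}$, and its rotational curvature is $\sqrt{1-\zeta^2}/r$. Their ratio $s$ therefore satisfies
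\begin{equation}\label{eq:param}
\varphi(s)=\frac{\zeta\,r^\alpha}{(1-\zeta^2)^{\alpha/2}}\,,\qquad\frac{dr}r=-\frac{\zeta\,d\zeta}{(1-\zeta^2)\,s}\,,\qquad du_0=-\frac{r\,d\zeta}{\sqrt{1-\zeta^2}\,s}\,.
\end{equation}
The lower barrier of \cite[Proposition 3.1]{Ren} says that $s\le1$. Hence $\zeta\to0$ as $r\to R_0$ if $R_0=\infty$. The same holds if $R_0<\infty$: otherwise $s$ would have a limit in $(0,1]$, and the ODE could be solved beyond $R_0$.

For small $\zeta$, the first equation of \eqref{eq:param} gives $s\ge S(c\zeta)$. If $R_0<\infty$, it also gives $s\le S(C\zeta)$. By the second equation, $R_0<\infty$ if and only if $\int_0\zeta\,d\zeta/S(\zeta)<\infty$. In view of \eqref{eq:tonelli}, this is the first assertion.

If $R_0<\infty$, the same two bounds and the third equation show that $u_0$ is bounded if and only if $\int_0d\zeta/S(\zeta)<\infty$. If $R_0=\infty$, then $u_0$ is unbounded, and this integral diverges because the previous one does. Together with \eqref{eq:tonelli}, this proves the second assertion.
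\end{proof}

\end{document}
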